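\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
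\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}

\title{Projected flag supermanifolds and classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In order to decide when a flag supermanifold retracts holomorphically onto its underlying flag variety, we associate to a retraction an equivariant polarization of the odd bracket. This gives a necessary condition, which is also sufficient except over certain Hermitian symmetric spaces. Over those we identify all retractions with the solutions of one explicit equation, quartic in the odd coordinates. We obtain the complete list of projected flag supermanifolds of $\gl(m|n)$, $\osp(m|2n)$, $\pe(n)$, $\q(n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. Infinitely many flag supermanifolds fail to be projected only in the fourth order, and some are projected although they have no equivariant projection.
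\end{abstract}

\maketitle

\section{Introduction}

A complex supermanifold $X$ is called \emph{projected} if there is a holomorphic map from $X$ to its reduced manifold $X_0$ that is the identity on $X_0$. Such a map is what one needs to integrate out the odd coordinates holomorphically. Its existence is a delicate matter, as the theorem of Donagi and Witten on supermoduli spaces \cite{DW} shows.

The basic compact supermanifolds are the flag supermanifolds of Manin \cite{Ma}, and they have supplied the standard examples of non-projected spaces since the beginning of the subject. In this paper we determine which of them are projected. We treat all flag types in the four classical series and for the three exceptional Lie superalgebras.

In Section \ref{s:pol} we show that a projection forces the bracket of two odd elements to be the symmetrization of an equivariant bilinear map with a vanishing property. There are very few such maps. This settles the general linear, periplectic and queer series, as well as $\osp(2|2n)$. For the other superalgebras it leaves only projective superspaces and the spaces attached to gradings
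\[
\g=\g(-2)\oplus\g(-1)\oplus\g(0)\oplus\g(1)\oplus\g(2),\qquad \g_\od=\g(-1)\oplus\g(1).
\]

In Section \ref{s:quartic} we study the latter spaces. Their obstruction lies in the fourth order of the odd coordinates. It depends nonlinearly on a choice made in the second order, so it cannot be analyzed by averaging over the group. Among the outcomes, the super Lagrangian Grassmannian of $\osp(m|2n)$, $n\ge2$, is projected exactly for $m\le2$, and the supermanifold of isotropic $(k|0)$-subspaces of $\C^{2k|2n}$, $k\ge2$, $n\ge1$, is projected exactly for $(k,n)=(2,1)$. The full classification is Theorem \ref{t:main}.

Earlier work treats individual spaces and families. Superquadrics were studied by Green \cite{Gr} and Bettadapura \cite{Be}. The Grassmannian of $(1|1)$-subspaces of $\C^{2|2}$ is not projected \cite{Ma,No2}, and Noja \cite{No1} proved the same for $\Pi$-projective spaces of dimension at least two. Vishnyakova \cite{Vi} studied the stronger property of being split for homogeneous supermanifolds. To our knowledge, no classification of the projected flag supermanifolds was available.

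\section{Flag supermanifolds and projections}

\subsection{Projections}\label{ss:proj}
All supermanifolds are complex analytic. Let $\cJ\subset\cO_X$ be the ideal generated by odd functions, so that $\cO_{X_0}=\cO_X/\cJ$. Write $T$ for the tangent bundle of $X_0$. A projection is the same as an even algebra section $s\colon\cO_{X_0}\to\cO_X$. If two projections agree modulo $\cJ^{2j}$, $j\ge1$, then their difference modulo $\cJ^{2j+1}$ is a derivation, that is, a global section of
\[
T_j=T\otimes\Lambda^{2j}(\cJ/\cJ^2).
\]
Similarly, the even algebra sections $\cO_{X_0}\to\cO_X/\cJ^3$, if there are any, form an affine space over $H^0(X_0,T_1)$. We call them \emph{partial projections}. See \cite{Gr,Ma,DW} for this obstruction theory.

\subsection{Flag supermanifolds}

\subsubsection{The definition}
Let $G$ be a connected complex Lie supergroup with reductive underlying group $G_0$. Its Lie superalgebra $\g=\g_\ev\oplus\g_\od$ will be one of
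\[
\gl(m|n),\ \osp(m|2n)\ \ (m,n\ge1),\qquad \pe(n),\ \q(n),\qquad D(2,1;\alpha),\ G(3),\ F(4).
\]
We use \cite{Kac} for their structure. Let $h$ be an element of a Cartan subalgebra of $\g_\ev$ with real eigenvalues, and let $\g(i)$ be the $i$-eigenspace of $\ad h$. The subalgebra $\p=\bigoplus_{i\ge0}\g(i)$ corresponds to a closed connected subgroup $P$. The \emph{flag supermanifold} of $h$ is $X=G/P$, with base point $o$. Its reduced manifold is the flag variety $X_0=G_0/P_0$. We always assume that $X_0$ is not a point, since otherwise $X$ is trivially projected.

The action of $G$ on functions gives a homomorphism $x\mapsto\hat x$ from $\g$ to vector fields on $X$. The value of $\hat x$ at $o$ is zero if and only if $x\in\p$.

\subsubsection{The four series}
Let $V=V_\ev\oplus V_\od$ be the defining representation. Then $\p$ is the stabilizer of the flag formed by the subspaces $V^{\ge c}$, the sums of the eigenspaces of $h$ with eigenvalues at least $c$. For $\gl(m|n)$ the \emph{type} of $X$ is the set
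\[
\cT=\{(k_1|l_1)<\dots<(k_r|l_r)\}
\]
of dimensions of the proper nonzero subspaces $V^{\ge c}$. For $\osp(m|2n)$ the type is defined in the same way, but using only $c>0$. In that case $X$ is a connected component of the supermanifold of isotropic flags of type $\cT$.

For $\pe(n)$ we have $V=U\oplus\Pi U^*$ with $\dim U=n$, and $X$ consists of flags isotropic for an odd form. Here $\g_\ev=\gl(U)$ and $\g_\od=S^2U\oplus\Lambda^2U^*$. For $\q(n)$ one gets $\Pi$-symmetric flags. Both $\g_\ev$ and $\g_\od$ are copies of $\gl_n$, and the odd bracket is $xy+yx$.

\subsubsection{Vector fields on the reduced manifold}\label{sss:dem}
Write $X_0=\prod Y_i$, where $Y_i=G_0/Q_i$ is a flag variety of positive dimension of a simple ideal $\fk_i\subset\g_\ev$. Let $\q_i$ be the Lie algebra of $Q_i$. Then $H^0(X_0,T)=\bigoplus H^0(Y_i,T_{Y_i})$. By the theorem of Onishchik and Demazure \cite{De}, $H^0(Y_i,T_{Y_i})=\fk_i$, with three exceptions:
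\begin{itemize}
\item for $\fsp_{2n}$ acting on $\PP^{2n-1}$, $n\ge2$, one adds the primitive part of $\Lambda^2\C^{2n}$;
\item for $\so_{2k+1}$ acting on maximal isotropic subspaces, $k\ge2$, one adds $\C^{2k+1}$;
\item for $G_2$ acting on the five-dimensional quadric, one adds $\C^7$.
\end{itemize}

\subsection{Projections coming from a grading}
For $\gl(m|n)$, $\pe(n)$ and $\osp(2|2n)$, a central element $\xi\in\g_\ev$ acts on $\g_\od$ with eigenvalues $\pm1$. Write $\g_\od=\g_+\oplus\g_-$ and $\p_\pm=\p\cap\g_\pm$. The next lemma uses the standard device of a grading vector field, cf.\ \cite{Ko,Vi}.

\begin{lemma}\label{l:grading}
Suppose that for every $i$ we have
\begin{equation}\label{e:graded}
[\p_-,\g_+]\subset\q_i\qquad\text{or}\qquad[\p_+,\g_-]\subset\q_i .
\end{equation}
Then $X$ is projected.
\end{lemma}

\begin{proof}
It suffices to extend each map $X_0\to Y_i$ to $X$. By symmetry, assume the first inclusion. The space
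\[
\mathfrak h=\{y\in\g_-:[y,\g_+]\subset\q_i\}\oplus\q_i\oplus\g_+
\]
is a subalgebra containing $\p$. Let $H$ be the corresponding subgroup, with $H_0=Q_i$. We get a map $X\to G/H$, and the reduced manifold of $G/H$ is $Y_i$.

The field $\hat\xi$ on $G/H$ vanishes on $Y_i$ and commutes with $G_0$. Since $\g_\od/\mathfrak h_\od$ is a quotient of $\g_-$, the field acts on $\cJ/\cJ^2$ by one nonzero scalar. It therefore acts on the quotients $\cJ^k/\cJ^{k+1}$ by pairwise distinct scalars. So $\ker\hat\xi$ is a sheaf of algebras mapping isomorphically onto $\cO_{Y_i}$. This is a projection $G/H\to Y_i$.
\end{proof}

\section{Polarizations of the odd bracket}\label{s:pol}

\subsection{A necessary condition}

\begin{proposition}\label{p:pol}
If $X$ is projected, there is a $G_0$-equivariant linear map $b\colon\g_\od\otimes\g_\od\to H^0(X_0,T)$ such that
\begin{description}
\item[B1] $b(x,y)+b(y,x)$ is the vector field of $[x,y]$ on $X_0$;
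\item[B2] $b(x,y)$ vanishes at $o$ whenever $y\in\p_\od$.
\end{description}
\end{proposition}

\begin{proof}
The partial projections form a nonempty finite-dimensional affine space with an action of the reductive group $G_0$. Hence there is an invariant one, say $s$. Put
\[
b(x,y)f=\bigl(\hat y\,\hat x\,s(f)\bigr)\big|_{X_0}.
\]
This is well defined because $\hat y\hat x\cJ^3\subset\cJ$, and it is equivariant. It is a derivation in $f$, because the cross terms in the Leibniz rule are products of odd functions and so vanish on $X_0$. Property {\bf B1} follows from $\hat x\hat y+\hat y\hat x=\widehat{[x,y]}$. Property {\bf B2} holds because $(\hat yF)(o)=0$ for all $F$ when $y\in\p$.
\end{proof}

We write $b=\frac12[\ ,\ ]+b'$, where $b'\in\Hom_{G_0}(\Lambda^2\g_\od,H^0(X_0,T))$. Here and below, symmetric and exterior powers are those of ordinary vector spaces.

\subsection{The superalgebras $\gl(m|n)$, $\pe(n)$ and $\osp(2|2n)$}

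\begin{proposition}\label{p:typeI}
Let $\g$ be one of these superalgebras. Exclude the case $\g=\osp(2|2n)$, $X_0=\PP^{2n-1}$, $n\ge2$. Then $X$ is projected if and only if \eqref{e:graded} holds for every $i$.
\end{proposition}

\begin{proof}
Sufficiency is Lemma \ref{l:grading}. For necessity, note that $H^0(Y_i,T_{Y_i})=\fk_i$. In the three cases, the module $\g_+\otimes\g_-$ is
\[
\End V_\ev\otimes\End V_\od,\qquad S^2U\otimes\Lambda^2U^*,\qquad V_\od\otimes V_\od .
\]
It contains $\fk_i$ exactly once, and the $\fk_i$-component $[\ ,\ ]_i$ of the bracket is nonzero. So there is $t\in\C$ such that the $i$th component of $b$ satisfies
\[
b_i(x,y)=t[x,y]_i,\qquad b_i(y,x)=(1-t)[x,y]_i\qquad(x\in\g_+,\ y\in\g_-).
\]
By {\bf B2}, the first inclusion in \eqref{e:graded} holds if $t\ne0$, and the second holds if $t\ne1$.
\end{proof}

\subsection{The queer superalgebra}

\begin{proposition}\label{p:queer}
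A flag supermanifold of $\q(n)$ is projected if and only if $n=2$.
\end{proposition}

\begin{proof}
For $n=2$ the odd dimension is one, so the even part of $\cO_X$ is $\cO_{X_0}$. Let $n\ge3$. The equivariant alternating maps $\gl_n\times\gl_n\to\gl_n/\C$ are spanned by $xy-yx$ and $\tr(x)y-\tr(y)x$. Thus a map $b$ as in Proposition \ref{p:pol} would have the form
\[
b(x,y)=t\,xy+(1-t)\,yx+u\bigl(\tr(x)y-\tr(y)x\bigr).
\]
Take a matrix unit $x=E_{ij}$ of negative degree, and $y=\operatorname{diag}(y_1,\dots,y_n)\in\p_\od$. Then {\bf B2} says that $ty_j+(1-t)y_i=u\sum_k y_k$ for all $y$. A third index gives $u=0$, and then $t=1-t=0$, a contradiction.
\end{proof}

\subsection{Irreducible odd part}
The remaining superalgebras are $\osp(m|2n)$ with $m\ne2$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. Each has an even nondegenerate invariant form $(\ ,\ )$ and satisfies $\g_\ev=[\g_\od,\g_\od]$. The $\g_\ev$-module $\g_\od$ is irreducible and equals, respectively,
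\begin{equation}\label{e:odd}
V_\ev\otimes V_\od,\qquad\C^2\otimes\C^2\otimes\C^2,\qquad\C^2\otimes\C^7,\qquad\C^2\otimes\C^8 .
\end{equation}
Here $\C^8$ is the spin module of $\so_7$.

\begin{proposition}\label{p:typeII}
Let $\g$ be one of these superalgebras, and suppose that $X$ is projected. Then one of the following holds:
\begin{enumerate}
\item $\g=\osp(m|2n)$, and $\cT$ is $\{(0|1)\}$, $\{(0|n)\}$, or $\{(k|0)\}$ with $m=2k$;
\item $\g$ is exceptional, and $h$ lies in an ideal $\fsl_2\subset\g_\ev$;
\item $\g=F(4)$, $h\in\so_7$, and $X_0$ is the five-dimensional quadric.
\end{enumerate}
\end{proposition}

\begin{proof}
Every irreducible summand of $H^0(X_0,T)$ is acted on nontrivially by exactly one simple ideal of $\g_\ev$. We compare Section \ref{sss:dem} with the decomposition
\[
\Lambda^2(A\otimes B)=(S^2A\otimes\Lambda^2B)\oplus(\Lambda^2A\otimes S^2B).
\]
For $D(2,1;\alpha)$, no summand of $\Lambda^2\g_\od$ is acted on by exactly one simple ideal. For $G(3)$ and $F(4)$ the only such summand has dimension $27$ and $35$, respectively. So $b'=0$ for the exceptional superalgebras.

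For $\osp(m|2n)$, the component of $b'$ along the flag variety of $\so_m$ factors through $S^2V_\ev$, and hence is zero. The component along the flag variety of $\fsp_{2n}$ has the form
\begin{equation}\label{e:tau}
b'(v\otimes w,v'\otimes w')=(v,v')\,\tau(w\wedge w'),
\end{equation}
and $\tau=0$ unless that flag variety is $\PP^{2n-1}$ with $n\ge2$.

\emph{Suppose that $b'=0$.} Then {\bf B2} gives $[\g_\od,\p_\od]\subset\p_\ev$. Let $\fn=\g_\ev\cap\bigoplus_{i>0}\g(i)$. It is orthogonal to $\p_\ev$, so invariance of the form gives $[\fn,\p_\od]=0$. The $\fn$-invariants of an irreducible module form the top eigenspace of $h$. Therefore $h$ has only one nonnegative eigenvalue on $\g_\od$. As the spectrum is symmetric, there are exactly two eigenvalues.

It follows that $h$ acts nontrivially on only one tensor factor in \eqref{e:odd}, with two opposite eigenvalues. For $V_\od$ and $V_\ev$ this gives the types $(0|n)$ and $(m/2|0)$. It is impossible for the $G_2$-module $\C^7$, which has a zero weight. The eigenvalues $\frac12(\pm h_1\pm h_2\pm h_3)$ on $\C^8$ take two values only if exactly one $h_i$ is nonzero, which is case (3).

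\emph{Suppose that $\tau\ne0$.} Let $a_0\ge0$ and $a_1>0$ be the largest eigenvalues of $h$ on $V_\ev$ and $V_\od$. If $a_0=0$, then $\cT=\{(0|1)\}$. Assume $a_0>0$. Choose eigenvectors $v_\pm\in V_\ev$ and $w_\pm\in V_\od$ with eigenvalues $\pm a_0$ and $\pm a_1$, and with $(v_-,v_+)\neq0$.

The preceding argument, applied to the $\so_m$-component, shows that $\fn\cap\so_m$ kills $\p_\od$. So $\p_\od\subset V_\ev^{\ge a_0}\otimes V_\od$. In particular $v_-\otimes w_+\notin\p$, that is, $a_1<a_0$. On the other hand, by \eqref{e:tau}, $b(v_-\otimes w_-,v_+\otimes w_-)$ is the field of a nonzero multiple of $w_-^2\in S^2V_\od=\fsp_{2n}$. It does not vanish at $o$. So $v_+\otimes w_-\notin\p$, that is, $a_0<a_1$. This is a contradiction.
\end{proof}

\section{The quartic obstruction}\label{s:quartic}

In this section $\g$ is as in Proposition \ref{p:typeII}, and $h$ has eigenvalues $\pm1$ on $\g_\od$. After rescaling $h$, this covers all cases of that proposition except the type $(0|1)$ with $n\ge2$. We have $\g_\ev=\g(-2)\oplus\g(0)\oplus\g(2)$. The element $h$ lies in a simple ideal $\fk\subset\g_\ev$, and we write $\g_\ev=\fk\oplus\fr$. Let $K$ be the simply connected group of $\fk$. Then $X_0=K/P_K$, and the centralizer $L$ of $h$ in $K$ is a Levi subgroup of $P_K$.

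\subsection{Automatic equivariance under $K$}

\begin{lemma}\label{l:K}
Every projection $\pi\colon X\to X_0$ is $K$-equivariant. The assignment $\pi\mapsto\pi^{-1}(o)$ is a bijection from projections to $P_K$-stable sub-supermanifolds of dimension $0|\dim\g(-1)$ supported at $o$.
\end{lemma}

\begin{proof}
The fiber of $T_j$ at $o$ is $\g(-2)\otimes\Lambda^{2j}\g(-1)^*$. The element $h$ acts on it by $2j-2$, and $\g(2)$ acts by zero. If an irreducible $K$-module $W$ occurs in $H^0(X_0,T_j)$, then evaluation at $o$ is a nonzero map from $W/\g(2)W$ to this fiber. So $2j-2$ is the lowest eigenvalue of $h$ on $W$. That eigenvalue is negative unless $W$ is trivial. Hence $K$ acts trivially on $H^0(X_0,T_1)$, and $H^0(X_0,T_j)=0$ for $j\ge2$.

By the first fact, $K$ acts on partial projections by translations, and so trivially. By the second, a projection is determined by its partial projection. This proves equivariance, and shows that $\pi$ is determined by its fiber. Conversely, if $F$ is a sub-supermanifold as in the statement, the map $K\times^{P_K}F\to X$ is an isomorphism on reduced manifolds and on tangent spaces. It is therefore an isomorphism, and it defines a projection with fiber $F$.
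\end{proof}

\subsection{The equation}
We use the chart $\exp(z+\theta)\cdot o$, with $z\in\g(-2)$ and $\theta\in\g(-1)$. As usual, $z$ has even and $\theta$ has odd coordinates in a Grassmann algebra. They are even elements of the scalar extension of $\g$, so the computations below take place in an ordinary Lie algebra. A homogeneous polynomial of degree $j$ in $\theta$ is an alternating $j$-linear map on $\g(-1)$.

\begin{proposition}\label{p:eq}
Projections of $X$ correspond bijectively to $L$-equivariant quadratic polynomials $\varphi(\theta)$ with values in $\g(-2)$ such that, for all $c\in\g(2)$,
\begin{equation}\label{e:main}
\tfrac12\ad_\varphi^2c-\tfrac1{24}\ad_\theta^4c
=d\varphi\bigl(\ad_\varphi\ad_\theta c-\tfrac16\ad_\theta^3c\bigr).
\end{equation}
\end{proposition}

\begin{proof}
A sub-supermanifold of dimension $0|\dim\g(-1)$ at $o$ is a graph $z=\varphi(\theta)$. It is $L$-stable if and only if $\varphi$ is $L$-equivariant, and then $\varphi$ is quadratic because of the action of $h$. By Lemma \ref{l:K}, it remains to express that each $c\in\g(2)$ is tangent to the graph.

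For $g=\exp(z+\theta)$, the velocity of the flow of $c$ is determined by
\[
\dot z+\dot\theta-\tfrac12[\theta,\dot\theta]=g^{-1}\dot g\equiv\Ad(g^{-1})c\pmod\p .
\]
Since $\ad_z$ and $\ad_\theta$ commute, the components of degrees $-1$ and $-2$ give
\[
\dot\theta=\ad_z\ad_\theta c-\tfrac16\ad_\theta^3c,\qquad
\dot z=\tfrac12\ad_z^2c-\tfrac1{24}\ad_\theta^4c .
\]
Tangency means $\dot z=d\varphi(\dot\theta)$ at $z=\varphi(\theta)$, which is \eqref{e:main}.
\end{proof}

Equation \eqref{e:main} is homogeneous of degree four in $\theta$. Thus every $L$-stable graph is $P_K$-stable modulo $\cJ^3$, and partial projections always exist in the setting of this section.

\subsection{Supermanifolds over the projective line}\label{ss:line}

\subsubsection{A four-form}
Let $\fk=\fsl_2$, with standard basis $c,h,f$, and put $E=\g(-1)$. The bracket on $E$ is $\langle\ ,\ \rangle f$ for a nondegenerate $\fr$-invariant symmetric form. Define $\Omega\in\Lambda^4E^*$ by $\ad_\theta^4c=\Omega(\theta)f$. We have
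\begin{equation}\label{e:sl2}
\ad_f^2c=-2f,\qquad\ad_f\ad_\theta c=-\theta,\qquad\ad_f\ad_\theta^2c=0 .
\end{equation}
Differentiating in a direction $\eta$ and using $[\ad_\theta,\ad_\eta]=\langle\theta,\eta\rangle\ad_f$, we find
\begin{equation}\label{e:diff}
d(\ad_\theta^3c)(\eta)=3[\eta,\ad_\theta^2c]-3\langle\theta,\eta\rangle\theta,\qquad
d\Omega(\eta)=4\langle\eta,\ad_\theta^3c\rangle .
\end{equation}

Write $\varphi=\psi f$, where $\psi\in\Lambda^2E^*$ is arbitrary. Let $A\in\so(E)$ be defined by $d\psi(\eta)=\langle A\theta,\eta\rangle$, and let $\partial_A$ be differentiation along $A\theta$. Note that $\partial_A\psi=0$. By \eqref{e:sl2} and \eqref{e:diff}, equation \eqref{e:main} becomes
\begin{equation}\label{e:line}
24\,\psi^2+\partial_A\Omega=\Omega .
\end{equation}

\begin{proposition}\label{p:line}
If $\dim E=4$, then $X$ is projected. If $\dim E>4$ and $\dim\fr<\dim\so(E)$, then $X$ is not projected.
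\end{proposition}

\begin{proof}
If $\dim E=4$, then $\partial_A\Omega=0$, and every four-form is a square. So \eqref{e:line} is solvable.

Now make the second assumption. If $\Omega=0$, then \eqref{e:diff} gives first $\ad_\theta^3c=0$, and then $[\eta,\ad_\theta^2c]=\langle\theta,\eta\rangle\theta$. The coefficients of the operator $\eta\mapsto\langle\theta,\eta\rangle\theta$, as a polynomial in $\theta$, span $\so(E)$. Since $\g(0)=\C h\oplus\fr$, the algebra $\fr$ would map onto $\so(E)$. Hence $\Omega\ne0$.

We use a theorem of Kempf \cite[Section 3]{Ke}: if the orbit of a vector under a semisimple group is not closed, its stabilizer lies in a proper parabolic subgroup. The form $\Omega$ is $\fr$-invariant, and $\fr$ acts irreducibly on $E$. So the $SO(E)$-orbit of $\Omega$ is closed.

Suppose that $\psi$ solves \eqref{e:line}. Then $\Omega'=\Omega-24\psi^2$ satisfies $\partial_A\Omega'=\Omega'$, and the orbit contains
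\[
e^{s\partial_A}\Omega=24\psi^2+e^s\Omega' .
\]
Letting $s\to-\infty$, we see that it contains $24\psi^2$. Therefore $\Omega=\omega^2$ for a two-form $\omega$.

Since $\omega^2\ne0$, the kernel of $\omega$ equals that of $\Omega$. This is a proper $\fr$-submodule, so $\omega$ is nondegenerate and $\dim E\ge6$. Multiplication by $\omega$ is then injective on two-forms, so the $\fr$-invariance of $\omega^2$ implies that of $\omega$. But an irreducible module cannot carry both a symmetric and an alternating nonzero invariant form.
\end{proof}

\subsubsection{The four-form in dimension four}\label{sss:four}
Let $\g$ be $D(2,1;\alpha)$ or $F(4)$. Let $\gamma,\gamma',\delta$ be orthogonal even roots such that the roots in their span are
\[
\pm\gamma,\quad\pm\gamma',\quad\pm\delta,\quad\tfrac12(\pm\gamma\pm\gamma'\pm\delta).
\]
Let $c,h_\gamma,f$ and $r_+,r_0,r_-$ be the $\fsl_2$-triples of $\gamma$ and $\delta$. Let $E$ be the sum of the root spaces of $\frac12(-\gamma\pm\gamma'\pm\delta)$. The derivation of \eqref{e:line} applies to $c,h_\gamma,f$ and $\theta\in E$. Decompose $\theta=\theta_++\theta_-$ into eigenvectors of $r_0$, and write $[\theta_+,\theta_-]=\zeta f$. The two-form $\zeta$ is nondegenerate, so $\zeta^2\ne0$.

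\begin{lemma}\label{l:four}
In this situation, $\displaystyle\Omega=6\Bigl(1+2\,\frac{(\delta,\delta)}{(\gamma,\gamma)}\Bigr)\zeta^2$.
\end{lemma}

\begin{proof}
Put $D_\pm=\ad_{\theta_\pm}$ and $C=[D_+,D_-]=\zeta\ad_f$. The operator $C$ commutes with $D_\pm$. Each of $\theta_\pm$ has two coordinates, so ordering the factors gives
\[
\ad_\theta^4c=(6D_-^2D_+^2+12\,CD_-D_+ +3C^2)c .
\]
By \eqref{e:sl2} we have $C(2D_-D_+ +C)c=0$ and $C^2c=-2\zeta^2f$. Hence
\begin{equation}\label{e:D}
\Omega f=6D_-^2D_+^2c+6\zeta^2f .
\end{equation}

For $r$ in the span of $r_\pm,r_0$, set $\omega_r=(\ad_\theta^2c,r)$. The product $\omega_r\omega_{r'}\in\Lambda^4E^*$ is an invariant bilinear form on this $\fsl_2$, so it is proportional to $(r,r')$. Also, $D_\pm^2c$ is a multiple of $r_\pm$. Therefore
\[
(D_-^2D_+^2c,c)=(D_+^2c,D_-^2c)=\frac{\omega_{r_+}\omega_{r_-}}{(r_+,r_-)}=\frac{\omega_{r_0}^2}{(r_0,r_0)} .
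\]
Now $\omega_{r_0}=(c,\ad_\theta^2r_0)=2\zeta(c,f)$, while $(c,f)=2/(\gamma,\gamma)$ and $(r_0,r_0)=4/(\delta,\delta)$. So $D_-^2D_+^2c=2\frac{(\delta,\delta)}{(\gamma,\gamma)}\zeta^2f$. Substitute this in \eqref{e:D}.
\end{proof}

\subsection{The quadric of $F(4)$}

\begin{proposition}\label{p:F4}
In case (3) of Proposition \ref{p:typeII}, $X$ is not projected.
\end{proposition}

\begin{proof}
Here $\fr=\fsl_2$ has roots $\pm\delta$, and the odd roots are $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\delta)$. We may assume that $\epsilon_1(h)=2$ and $\epsilon_2(h)=\epsilon_3(h)=0$. Then $\g(-1)=S\otimes\C^2$, where $S$ is the spin module of $\so_5$. The module $\g(-2)=\C^5$ occurs once in $\Lambda^2S$ and not in $S^2S$. So the $L$-equivariant quadratic polynomials form one copy of the adjoint $\fr$-module, whose zero weight space is spanned by $[\theta_+,\theta_-]$.

The solution set of \eqref{e:main} is closed and $SL_2$-stable. If it is nonempty, it therefore contains a semisimple element, and so contains $\varphi=t[\theta_+,\theta_-]$ for some $t\in\C$. Restrict \eqref{e:main} to the situation of Section \ref{sss:four}, with
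\[
(\gamma,\gamma')=(\epsilon_1+\epsilon_2,\ \epsilon_3)\qquad\text{or}\qquad(\gamma,\gamma')=(\epsilon_1,\ \epsilon_2+\epsilon_3).
\]
In both cases \eqref{e:line} reads $24t^2\zeta^2=\Omega$. By Lemma \ref{l:four}, $4t^2=1+2(\delta,\delta)/(\gamma,\gamma)$. This is impossible, because $(\delta,\delta)\ne0$ and the two roots $\gamma$ have different lengths.
\end{proof}

\subsection{Lagrangian and orthogonal Grassmannians}

\begin{proposition}\label{p:iso}
Let $\g=\osp(m|2n)$ with $m\ne2$.
\begin{enumerate}
\item If $\cT=\{(0|n)\}$ and $n\ge2$, then $X$ is projected if and only if $m=1$.
\item If $m=2k\ge6$ and $\cT=\{(k|0)\}$, then $X$ is not projected.
\end{enumerate}
\end{proposition}

\begin{proof}
Matrix coordinates are more convenient here. In case (1), reverse the parity of $V$ and put $k=n$, $\sigma=-1$, $d=m$. In case (2), put $\sigma=1$, $d=2n$. The big cell consists of the column spans of the matrices with successive row blocks $1,Z,\beta$. Here $Z$ is an even $k\times k$ matrix, $\beta$ is an odd $d\times k$ matrix, and
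\[
Z+\sigma Z^T=\beta^TJ\beta
\]
for a fixed invertible matrix $J$ with $J^T=-\sigma J$. Note that $(\beta^TM\beta)^T=-\beta^TM^T\beta$ for every constant matrix $M$.

The subalgebra $\g(-2)$ translates $Z$. The group $GL_k$ acts by $(Z,\beta)\mapsto(g^TZg,\beta g)$. An element of $\g(2)$ is a matrix $c$ with $c^T=-\sigma c$, and it acts by
\[
\dot Z=-ZcZ,\qquad\dot\beta=-\beta cZ .
\]

On this cell, a projection is a matrix function $y$ with $y^T=-\sigma y$ that reduces to $Z$ at $\beta=0$. It is $K$-equivariant by Lemma \ref{l:K}. So $\mu=Z-y$ depends only on $\beta$ and is $GL_k$-equivariant. By the first fundamental theorem for $GL_k$,
\[
\mu=\beta^TM\beta
\]
for a constant matrix $M$. Since $k\ge2$, the symmetry of $y$ is equivalent to $M-\sigma M^T=J$. Using $Z^Tc^T=yc-\sigma\mu^Tc$, we compute
\[
\dot y=-ZcZ+Z^Tc^T\mu+\mu cZ=-ycy-\sigma\mu^Tc\mu .
\]
By Lemma \ref{l:K}, applied to the sub-supermanifold $y=0$, the matrix $M$ defines a projection if and only if
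\begin{equation}\label{e:mu}
\mu^Tc\,\mu=0\qquad\text{for all $c$ with }c^T=-\sigma c .
\end{equation}

(1) Take $c=E_{11}$. The $(2,2)$ entry of \eqref{e:mu} is $\bigl(\sum M_{pq}\beta_{p1}\beta_{q2}\bigr)^2=0$. So $M$ has rank at most one. Then $J=M+M^T$ has rank at most two, and $m=1$. Conversely, for $m=1$ we have $\beta c\beta^T=0$ for all symmetric $c$, so $M=J/2$ satisfies \eqref{e:mu}.

(2) Take $c=E_{12}-E_{21}$. The $(1,3)$ entry of \eqref{e:mu} is $\mu_{11}\mu_{23}=\mu_{21}\mu_{13}$. Let $\beta_1$ be the first column of $\beta$. Comparing coefficients of $\beta_{p2}\beta_{q3}$ gives
\begin{equation}\label{e:M}
\mu_{11}M_{pq}=(M\beta_1)_p\,(\beta_1^TM)_q .
\end{equation}
Since $M\ne0$, the nondegenerate two-form $\mu_{11}=\frac12\beta_1^TJ\beta_1$ is a product of two linear forms. So $d=2$. Put $I=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $j=M_{12}-M_{21}\ne0$. Equation \eqref{e:M} becomes $jM=MIM$. Then $IM/j$ is an idempotent of trace $-1$, which is absurd.
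\end{proof}

\section{The classification}

\begin{theorem}\label{t:main}
Let $X=G/P$ be a flag supermanifold whose reduced manifold is not a point. Then $X$ is projected exactly in the following cases.
\begin{enumerate}
\item $\g=\gl(m|n)$, and both of the following hold:
\begin{itemize}
\item either $(k_i|0)\in\cT$ for all $i$ with $0<k_i<m$, or $(k_i|n)\in\cT$ for all such $i$;
\item either $(0|l_i)\in\cT$ for all $i$ with $0<l_i<n$, or $(m|l_i)\in\cT$ for all such $i$.
\end{itemize}
\item $\g=\osp(m|2n)$, and one of the following holds:
\begin{itemize}
\item $\cT=\{(0|1)\}$;
\item $m\le2$ and $\cT=\{(0|n)\}$;
\item $m=2$ and $(1|l_1)\in\cT$;
\item $(m,n)=(4,1)$ and $\cT=\{(2|0)\}$.
\end{itemize}
\item $\g=\pe(n)$, and the distinct eigenvalues $c_1>\dots>c_r$ of $h$ on $U$ satisfy one of the following:
\begin{itemize}
\item $c_{r-1}+c_r>0$;
\item $c_1+c_2<0$;
\item $c_1$ has multiplicity one, $c_2<0$, and either $r=2$ or $c_1+c_3<0$.
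\end{itemize}
\item $\g=\q(2)$.
\item $\g=D(2,1;\alpha)$ and $X_0=\PP^1$.
\end{enumerate}
In particular, $X$ is never projected for $G(3)$, $F(4)$, or $\q(n)$ with $n\ge3$.
\end{theorem}

\begin{proof}
\emph{The general linear series.} We apply Proposition \ref{p:typeI} with $\g_-=\Hom(V_\ev,V_\od)$. For the factor of flags in $V_\ev$, the first inclusion in \eqref{e:graded} says that $\p_-$ kills every proper subspace in the even flag. The image of its $k_i$-dimensional subspace under $\p_-$ is the odd part of the first member of the flag with even dimension $k_i$. So the inclusion holds exactly when $(k_i|0)\in\cT$ for all $0<k_i<m$. The second inclusion is dual, and the other factor is symmetric.

\emph{The periplectic series.} We again use Proposition \ref{p:typeI}, with $\g_+=S^2U$ and $h=\operatorname{diag}(h_1,\dots,h_n)$. A root vector of weight $e_i-e_j$ arises as a bracket of odd weight vectors exactly from the weights $e_i+e_k$ and $-e_k-e_j$, where $k\ne j$. It lies outside $\p$ when $h_i<h_j$.

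The first inclusion in \eqref{e:graded} thus says that $h_j+h_k>0$ for all such triples. The minimum of this sum is $c_{r-1}+c_r$. The second says that $h_i+h_k<0$ for all such triples. The maximum of this sum is $c_1+c_2$ if $c_1$ is a multiple eigenvalue. Otherwise it is $2c_2$ for $r=2$, and $\max(2c_2,c_1+c_3)$ for $r\ge3$. This gives (3).

\emph{The orthosymplectic series.} Every $(0|1)$-subspace is isotropic. So the type $(0|1)$ gives the projective superspace $\PP^{2n-1|m}$, which is projected by (1).

Let $m=2$, and let $\pm a_0$ be the eigenvalues of $h$ on $V_\ev$, with $a_0\ge0$. Label $\g_\pm=v_\pm\otimes V_\od$ accordingly. The first inclusion in \eqref{e:graded} says that the second largest distinct eigenvalue of $h$ on $V_\od$ is less than $a_0$. The second says that it is less than $-a_0$, which is stronger. For $a_0=0$ the condition means $\cT=\{(0|n)\}$, and for $a_0>0$ it means $(1|l_1)\in\cT$. Proposition \ref{p:typeI} now gives the answer, except when $X_0=\PP^{2n-1}$ and $n\ge2$. In that case either $a_0=0$ and the type is $(0|1)$, or $a_0>0$ and \eqref{e:graded} holds. Either way $X$ is projected and is on the list.

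Let $m\ne2$. Propositions \ref{p:typeII} and \ref{p:iso} decide everything except $m=4$, $\cT=\{(2|0)\}$. There $\fk=\fsl_2$, $\fr=\fsl_2\oplus\fsp_{2n}$ and $\dim E=4n$. For $n\ge2$ we have $3+n(2n+1)<2n(4n-1)$. So Proposition \ref{p:line} shows that $X$ is projected exactly for $n=1$.

\emph{The remaining superalgebras.} The queer series is Proposition \ref{p:queer}. For exceptional $\g$, Propositions \ref{p:typeII} and \ref{p:F4} leave only $X_0=\PP^1$. For $D(2,1;\alpha)$ we have $\dim E=4$. For $G(3)$ and $F(4)$, the pair $(\dim\fr,\dim\so(E))$ is $(14,21)$ and $(21,28)$, respectively. Proposition \ref{p:line} finishes the proof.
\end{proof}

\begin{example}[Grassmannians and complete flags]
The Grassmannian of $(k|l)$-subspaces of $\C^{m|n}$ fails to be projected exactly when $0<k<m$ and $0<l<n$. The type of a complete flag is a word in $m$ letters $\ev$ and $n$ letters $\od$. For $m,n\ge2$, exactly four of these $\binom{m+n}{m}$ words give projected supermanifolds: $\ev^m\od^n$, $\ev^{m-1}\od\,\ev\,\od^{n-1}$, and their reversals.
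\end{example}

\begin{example}[Conformal superspaces]
The complexified and compactified Minkowski superspaces of dimensions $3$, $4$, $5$ and $6$ are flag supermanifolds. In dimension $3$ the type is $(0|2)$ for $\osp(N|4)$, and the space is projected exactly for $N\le2$. In dimension $4$ the type is $(2|0)<(2|N)$ for $\gl(4|N)$, and the space is always projected. In dimensions $5$ and $6$ one has the quadric of $F(4)$ and the type $(4|0)$ for $\osp(8|2N)$. These are never projected.
\end{example}

\begin{example}[Projections that break the symmetry]
Let $X$ be of type $(2|0)$ for $\osp(4|2)\cong D(2,1;1)$. Here $(\delta,\delta)/(\gamma,\gamma)=-2$, so $\Omega=-18\zeta^2\ne0$ by Lemma \ref{l:four}. By \eqref{e:line}, the projections of $X$ form the smooth affine quadric $24\psi^2=\Omega$ in the six-dimensional space $\Lambda^2E^*$. The algebra $\fr=\so(E)$ fixes no point of it. Thus $X$ is projected, but none of its projections is $G_0$-equivariant.
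\end{example}

\begin{thebibliography}{No2}

\bibitem[Be]{Be} K. Bettadapura, \emph{Projective superspace varieties, superspace quadrics and non-splitting}, preprint, 2018.

\bibitem[De]{De} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.

\bibitem[DW]{DW} R. Donagi, E. Witten, \emph{Supermoduli space is not projected}, in: String-Math 2012, Proc. Sympos. Pure Math. 90, AMS, 2015, 19--71.

\bibitem[Gr]{Gr} P. Green, \emph{On holomorphic graded manifolds}, Proc. Amer. Math. Soc. 85 (1982), 587--590.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem[Ke]{Ke} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[Ko]{Ko} J.-L. Koszul, \emph{Connections and splittings of supermanifolds}, Differential Geom. Appl. 4 (1994), 151--161.

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Gauge Field Theory and Complex Geometry}, Grundlehren Math. Wiss. 289, Springer, 1988.

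\bibitem[No1]{No1} S. Noja, \emph{Supergeometry of $\Pi$-projective spaces}, J. Geom. Phys. 124 (2018), 286--299.

\bibitem[No2]{No2} S. Noja, \emph{Non-projected supermanifolds and embeddings in super Grassmannians}, Universe 4 (2018), 114.

\bibitem[Vi]{Vi} E. G. Vishnyakova, \emph{The splitting problem for complex homogeneous supermanifolds}, J. Lie Theory 25 (2015), 459--476.

\end{thebibliography}

\end{document}
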